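\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sreg}{\Sigma_{\rm reg}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Isoperimetric sets outside convex obstacles are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
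Whether an isoperimetric set in the complement of a convex body can have several connected components is an open question in dimension three and higher.

We prove that it cannot, in any dimension and for any volume. The obstacle is an arbitrary closed convex set, and the result holds for all generalized minimizers of the capillarity energy when the adhesion coefficient is nonpositive, or positive and small. The main tool is a weighted extension of the Choe--Ghomi--Ritor\'e inequality. It shows that a set with less free boundary than the ball of the same volume cannot be concentrated near the obstacle. Combined with a second variation argument, it yields the strict subadditivity of the isoperimetric profile.

As applications, infimizing sequences are precompact up to translations, and the free boundary of an isoperimetric set outside a compact convex set in dimension at least three is connected.
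\end{abstract}

\tableofcontents

\section{Introduction}

The relative isoperimetric problem asks for the sets of least perimeter and given volume in a domain, when the part of their boundary lying on the boundary of the domain is not counted. It is the case of a right contact angle in the classical theory of capillarity; we refer to \cite{Ma12} for both subjects.

In this paper the domain is the complement of a closed convex set $C\subsetneq\R^N$, $N\geq2$, called the \emph{obstacle}. For an adhesion coefficient $\lambda\in(-1,1)$, the capillarity energy of $E\subset\R^N\setminus C$ and the isoperimetric profile are
\[
\F_C(E)=P(E;\R^N\setminus C)-\lambda\,W_C(E),\qquad I_C(v)=\inf\{\F_C(E):|E|=v\},
\]
where $W_C(E)$ is the area of the part of $C$ wetted by $E$. For $\lambda=0$ the minimizers are the isoperimetric sets of $\R^N\setminus C$. Our aim is to prove that they consist of a single drop.

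\paragraph{Background.}
Let
\begin{equation}\label{eq:J}
I_\emptyset(v)=N\omega_N^{1/N}v^{(N-1)/N},\qquad J(v)=2^{-1/N}I_\emptyset(v)
\end{equation}
be the perimeter of a ball and the free area of a half-ball of volume $v$. Choe, Ghomi and Ritor\'e \cite{CGR} proved that $I_C\geq J$ when $\lambda=0$, and Fusco and Morini \cite{FM} characterized the equality case for nonsmooth obstacles. Liu, Wang and Weng \cite{LWW} found a proof based on Cabr\'e's version \cite{Cabre} of the Alexandrov--Bakelman--Pucci (ABP) method. That method was then developed by Fusco, Julin, Morini and Pratelli \cite{FJMP} to treat all contact angles, and by Anastasi, Julin and Morini \cite{AJM} to treat anisotropic energies.

Much less is known about the shape of minimizers. \emph{Inside} a convex body they are connected, by a theorem of Sternberg and Zumbrun \cite{SZ} whose proof inserts locally constant functions in the second variation. Outside a convex body the boundary term of the second variation has the opposite sign, and this argument is not available. Fusco, Maggi, Morini and Novack \cite{FMMN} bounded the number of components by a dimensional constant. Nani and Vincini \cite{NV} proved, for all $\lambda$ and all obstacles, the existence of \emph{generalized minimizers}, some of whose components may lie outside limits of translates of $C$. They showed that these are connected for small and for large volumes, with thresholds depending on $C$, and for all volumes if $C$ has asymptotic dimension at least $N-1$. They left the remaining volumes as an open problem. For $\lambda=0$, connectedness is known in the plane, and the question in higher dimensions is also recorded as open by M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR}.

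The case $\lambda=0$ is borderline for the known bounds. Two equal half-balls have exactly the same free area as one ball with the same total volume, and two unequal half-balls have less. Thus the inequalities $J\leq I_C\leq I_\emptyset$ do not exclude any splitting into two unequal drops.

\paragraph{Main results.}
Generalized minimizers are recalled in Section~\ref{sec:prel}. Every minimizer is a generalized minimizer, and for compact obstacles the two notions coincide.

\begin{theorem}\label{thm:connected}
Let $N\geq2$, let $C\subsetneq\R^N$ be a nonempty closed convex set and let $\lambda\in(-1,0]$. Then, for every volume, every generalized minimizer of $\F_C$ is connected. In particular, every isoperimetric set in $\R^N\setminus C$ is connected.
\end{theorem}

We deduce this from a stronger property of the profile: moving at most half of the liquid away is never convenient, even if a flat wall is provided to support it.

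\begin{theorem}\label{thm:profile}
Under the assumptions of Theorem~\ref{thm:connected},
\begin{equation}\label{eq:main}
I_C(v+w)<I_C(v)+J(w)\qquad\text{whenever }0<w\leq v.
\end{equation}
In particular, $I_C(v+w)<I_C(v)+I_C(w)$ for all $v,w>0$.
\end{theorem}

The main ingredient is an isoperimetric inequality involving the distance $d_C$ from the obstacle. For $k\geq1$ set
\begin{equation}\label{eq:sigma}
\beta_k=k(k-1),\qquad \sigma_k=\min\Big\{1,\frac{e^{k-1}}{2\sqrt k}\Big\}.
\end{equation}

\begin{theorem}\label{thm:weighted}
Let $C\subset\R^N$ be a nonempty closed convex set and let $E\subset\R^N\setminus C$ be bounded and open. If $k\geq1$ and $r>0$ satisfy $|E|\leq\sigma_k\,\omega_Nr^N$, then
\begin{equation}\label{eq:weighted}
\int_{\partial E\setminus C}\sqrt{r^2+\beta_k\,d_C^2}\;d\mathcal H^{N-1}\geq N|E|.
\end{equation}
\end{theorem}

For $k=1$ this is the Choe--Ghomi--Ritor\'e inequality. For $k=2.06$ one has $\sigma_k=1$, and \eqref{eq:weighted} is the Euclidean isoperimetric inequality with a correction depending on $d_C$. Hence a set can do better than the ball only if its boundary moves away from the obstacle by a definite amount.

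The proof of Theorem~\ref{thm:weighted} follows the ABP scheme of \cite{Cabre,LWW,FJMP}. From \cite{LWW,FJMP} we take the observation that the slopes lost on the obstacle are balanced by half-lines in the direction of its normals. The new step is to estimate the Jacobian along each of these half-lines in terms of the distance that the contact point travels away from the obstacle.

To prove Theorem~\ref{thm:profile} we minimize $w\mapsto I_C(V-w)+J(w)$. If \eqref{eq:main} fails, we obtain a generalized minimizer that is stable under exchanges of volume with a half-ball. Testing this stability with a function of $d_C$ bounds the second moment of $d_C$ on the free boundary from above, while Theorem~\ref{thm:weighted} bounds it from below. Both bounds can be put in a form independent of $N$, and they are incompatible.

Since \eqref{eq:main} is strict and holds for all obstacles, it also gives information on hydrophilic ones.

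\begin{corollary}\label{cor:positive}
There exists $\lambda_N>0$, depending only on $N$, such that the following hold for every $\lambda\in(-1,\lambda_N]$ and every obstacle $C$.
\begin{enumerate}[label=(\roman*)]
\item $I_C$ is strictly subadditive and all generalized minimizers are connected.
\item Every infimizing sequence for $I_C(v)$ has a subsequence that converges in $L^1(\R^N)$ after suitable translations.
\end{enumerate}
\end{corollary}

The constant $\lambda_N$ is obtained by compactness, and we do not determine its optimal value. Finally, we obtain an exterior counterpart of the connectivity of boundaries studied in \cite{SZ}.

\begin{corollary}\label{cor:boundary}
Let $N\geq3$, let $C$ be compact and let $\lambda\in(-1,0]$. If $E$ is a volume-constrained minimizer of $\F_C$, then $\R^N\setminus(C\cup\overline E)$ and the free boundary $\partial E\setminus C$ are connected.
\end{corollary}

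\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes the notation and states the results on generalized minimizers that we use. Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:weighted} and Theorem~\ref{thm:profile} in Section~\ref{sec:profile}. Section~\ref{sec:connected} contains the proofs of Theorem~\ref{thm:connected} and of the two corollaries.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic definitions}

\paragraph{Notation.}
We write $n=N-1$, $B_r$ for the open ball of radius $r$ centered at the origin, and $\omega_N=|B_1|$. An obstacle is a nonempty closed convex proper subset of $\R^N$. For sets of finite perimeter we follow \cite{AFP,Ma12}; in particular $E^{(1)}$ is the set of points of density one of $E$.

If $C$ is an obstacle, the field $X_C=\nabla(d_C^2/2)$ equals the identity minus the projection onto $C$. It is Lipschitz and vanishes on $C$. Outside $C$, its differential has the eigenvalue $1$ in the direction $\nabla d_C$. Therefore
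\begin{equation}\label{eq:X}
0\leq DX_C\leq\mathrm{Id}\quad\text{a.e. in }\R^N,\qquad \dv X_C\geq1\quad\text{a.e. in }\R^N\setminus C.
\end{equation}

\paragraph{Capillarity energy.}
Let $E\subset\R^N\setminus C$ have finite perimeter and finite volume. As in \cite{NV}, the wetted area $W_C(E)$ is $\Hn(\partial^*E\cap\partial C)$ if $\dim C=N$. It is the integral over $C$ of the sum of the two traces of $1_E$ if $\dim C=N-1$, and it is zero otherwise. It is additive on disjoint sets, and by \cite[Proposition 2.10 and Remark 2.11]{NV}
\begin{equation}\label{eq:wet}
0\leq W_C(E)\leq P(E;\R^N\setminus C),\qquad\text{hence}\qquad P(E)\leq2P(E;\R^N\setminus C).
\end{equation}
A ball disjoint from $C$ is always a competitor, so $I_C\leq I_\emptyset$. We set $I_C(0)=0$ and note the scaling law $I_{tC}(t^Nv)=t^nI_C(v)$.

\subsection{Generalized minimizers}

\begin{definition}[\cite{NV}]
An \emph{asymptotic cylinder} of $C$ is a Kuratowski limit of sets $C-x_i$, with $x_i\in C$ and $|x_i|\to\infty$. An \emph{asymptotic configuration} is a finite family of sets of finite perimeter $E_j\subset\R^N\setminus C_j$, $j=0,\dots,q$, where $C_0=C$ and $C_1,\dots,C_q$ are asymptotic cylinders of $C$. Its volume is $\sum_j|E_j|$ and its energy is $\sum_j\F_{C_j}(E_j)$. A \emph{generalized minimizer} is an asymptotic configuration of least energy for its volume.
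\end{definition}

We use the following results from Theorem 1.3, Propositions 4.8, 5.4, 5.5, 6.2 and Remark 4.10 of \cite{NV}. Item (c) includes the standard interior regularity of almost minimizers of the perimeter \cite{Ma12}.

\begin{theorem}\label{thm:NV}
Let $C$ be an obstacle, $\lambda\in(-1,1)$ and $v>0$.
\begin{enumerate}[label=(\alph*)]
\item Generalized minimizers of volume $v$ exist, and their energy is $I_C(v)$.
\item For such a minimizer, the sets $E_j^{(1)}$ are open and have finitely many components, each of diameter at most $c(N,\lambda)\,v^{1/N}$.
\item Represent $E_j$ by the open set $E_j^{(1)}\setminus C_j$. The free boundary $\Sigma_j=\partial E_j\setminus C_j$ is the closure of $\partial^*E_j\setminus C_j$ in $\R^N\setminus C_j$. It is smooth outside a relatively closed set of Hausdorff dimension at most $N-8$, which is empty if $N\leq7$. Locally in $\R^N\setminus C_j$, its area in small balls of radius $\rho$ is $O(\rho^n)$. Its mean curvature, that is, the sum of its principal curvatures, is a constant $H>0$ independent of $j$.
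\item $I_C$ is strictly increasing and locally Lipschitz in $(0,\infty)$, and $I_C'(v)=H$ if $I_C$ is differentiable at $v$.
\item If $K_i\to K$ are obstacles converging in the Kuratowski sense, then $\limsup_iI_{K_i}(v)\leq I_K(v)$.
\end{enumerate}
\end{theorem}

We always use the representatives in (c). A generalized minimizer is \emph{connected} if exactly one $E_j$ is nonempty and this open set is connected.

We denote by $\Sigma$ the disjoint union of the $\Sigma_j$, by $\Sreg$ its regular part and by $\nu$ the outer unit normal. On $\Sigma_j$ we set
\[
d=d_{C_j},\qquad \eta=\nabla d_{C_j}\cdot\nu,\qquad\text{so that}\qquad|\nabla^\Sigma d|^2=1-\eta^2.
\]
Note that $\Hn(\Sigma)=\sum_jP(E_j;\R^N\setminus C_j)$. If $\lambda\leq0$, this gives
\begin{equation}\label{eq:area}
\Hn(\Sigma)\leq I_C(v).
\end{equation}

The next lemma is the usual upper barrier for the profile, see \cite{BP,SZ}.

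\begin{lemma}\label{lem:barrier}
Consider a generalized minimizer of volume $v$, and let $f\in C_c^\infty(\Sreg)$ be nonnegative and not identically zero. There is a smooth function $\widetilde I\geq I_C$, defined near $v$, such that
\[
\widetilde I(v)=I_C(v),\qquad \widetilde I'(v)=H,\qquad
\widetilde I''(v)\Big(\int_\Sigma f\,d\Hn\Big)^2\leq\int_\Sigma\Big(|\nabla^\Sigma f|^2-\frac{H^2}{n}f^2\Big)d\Hn .
\]
\end{lemma}

\begin{proof}
Move each $x\in\Sigma$ to $x+tf(x)\nu(x)$. For small $|t|$ this gives an asymptotic configuration with unchanged wetted areas. Let $V(t)$ be its volume and $A(t)$ its energy. The first and second variation formulas give
\[
V'(0)=\int_\Sigma f,\qquad A'(0)=HV'(0),\qquad A''(0)-HV''(0)=\int_\Sigma\big(|\nabla^\Sigma f|^2-|\mathrm{II}|^2f^2\big),
\]
where the second fundamental form satisfies $|\mathrm{II}|^2\geq H^2/n$. We take $\widetilde I=A\circ V^{-1}$, which lies above $I_C$ by Theorem~\ref{thm:NV}(a).
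\end{proof}

\section{A weighted isoperimetric inequality}\label{sec:weighted}

In this section we prove Theorem~\ref{thm:weighted}. We fix $k\geq1$ and write $\beta=\beta_k$ and $\sigma=\sigma_k$.

\subsection{The smooth case}

We start with a refinement of the arithmetic--geometric mean inequality.

\begin{lemma}\label{lem:matrix}
Let $A$ be a symmetric positive definite $N\times N$ matrix with $\tr A=N$, and let $\nu$ be a unit vector. Then $\det A^{-1}\geq1$ and
\[
\det A^{-1}\geq e^{k-1}\big(1-(k-1)\,A^{-1}\nu\cdot\nu\big).
\]
\end{lemma}

\begin{proof}
The first inequality is the case $k=1$ of the second. Let $q=A^{-1}\nu\cdot\nu$ and let $A'$ be the restriction of the quadratic form $A$ to $\nu^\perp$. Cramer's rule gives $q=\det A'/\det A$, and the Cauchy--Schwarz inequality gives $A\nu\cdot\nu\geq1/q$. Applying $t\leq e^{t-1}$ to the eigenvalues of $A'$, we find $\det A'\leq e^{\tr A'-n}\leq e^{1-1/q}$. Hence
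\[
\det A^{-1}\geq q\,e^{1/q-1}=e^{k-1}q\,e^{1/q-k}\geq e^{k-1}q\,\Big(1+\frac1q-k\Big).\qedhere
\]
\end{proof}

The next proposition concerns a smooth set with flat parts lying on the facets of a convex polyhedron. The set need not be disjoint from the polyhedron, which will simplify the approximation argument.

\begin{proposition}\label{prop:smooth}
Let $h_i(x)=x\cdot\nu_i-c_i$, with $|\nu_i|=1$, be finitely many affine functions, and set
\[
a(x)=\Big(r^2+\beta\max_i\,(h_i(x))_+^2\Big)^{1/2}.
\]
Let $U$ be a bounded open set with smooth boundary and outer normal $\nu_U$. Let $\Gamma_i$ be relatively open, possibly empty, subsets of $\partial U$ such that
\begin{equation}\label{eq:facets}
\nu_U=-\nu_i,\qquad h_i=0,\qquad h_j<0\ \text{ for }j\neq i\qquad\text{on }\overline\Gamma_i .
\end{equation}
Set $\Gamma=\bigcup_i\Gamma_i$ and $S=\partial U\setminus\Gamma$. If $|U|<\sigma|B_r|$, then $\int_Sa\,d\Hn\geq N|U|$.
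\end{proposition}

\begin{proof}
By summing over the components of $U$, we may assume that $U$ is connected. We suppose that $\int_Sa\,d\Hn<N|U|$ and prove that $|U|\geq\sigma|B_r|$.

\medskip\noindent\textbf{Step 1: the Neumann problem.}
Since $S$ is compact, there is a smooth function $g>0$ on $\partial U$ with $g\geq a$ on $S$ and $\int_{\partial U}g\,d\Hn=N|U|$. Let $u\in C^\infty(\overline U)$ solve
\[
\Delta u=N\ \text{ in }U,\qquad \nabla u\cdot\nu_U=g\ \text{ on }\partial U .
\]
For $\xi\in\R^N$ define
\[
u^*(\xi)=\max_{x\in\overline U}\,\big(\xi\cdot x-u(x)\big),
\]
and let $M(\xi)$ be the set of maximum points. The function $u^*$ is convex, every point of $M(\xi)$ is a subgradient of $u^*$ at $\xi$, and $M$ has closed graph. If $x\in M(\xi)\cap\partial U$, then $\xi\cdot\nu_U(x)\geq g(x)$. Consequently
\begin{align}
x\in M(\xi)\cap S&\ \Longrightarrow\ |\xi|\geq a(x)\geq r,\label{eq:onS}\\
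M(\xi)\cap\overline\Gamma_i\neq\emptyset&\ \Longrightarrow\ \xi\cdot\nu_i<0.\label{eq:onG}
\end{align}

Let $\mathcal A$ be the set of $\xi$ for which $M(\xi)$ is a single point $x\in U$ with $D^2u(x)>0$. By the inverse function theorem $\mathcal A$ is open, and on $\mathcal A$ the map $\nabla u^*$ is a smooth right inverse of $\nabla u$, with $D^2u^*(\xi)=(D^2u(x))^{-1}$. Since $u^*$ is differentiable almost everywhere, Sard's theorem for $\nabla u$ shows that $\mathcal A$ contains almost every $\xi$ with $M(\xi)\subset U$. Set $\mathcal J=\det D^2u^*$ on $\mathcal A$. The change of variables formula and Lemma~\ref{lem:matrix} give
\begin{equation}\label{eq:jac}
|U|\geq\int_{\mathcal A}\mathcal J\,d\xi,\qquad \mathcal J\geq1\ \text{ on }\mathcal A .
\end{equation}

\medskip\noindent\textbf{Step 2: the half-lines.}
Let $L_i=\{\xi\in B_r:M(\xi)\cap\overline\Gamma_i\neq\emptyset\}$ and let $D_i$ be the orthogonal projection of $L_i$ onto $\nu_i^\perp$. Both sets are $\sigma$-compact. For $\zeta\in D_i$ put $R(\zeta)=(r^2-|\zeta|^2)^{1/2}$, and let
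\[
m=\sum_i\int_{D_i}R\,d\Hn .
\]
By \eqref{eq:onG}, $L_i$ is contained in $\{\zeta+t\nu_i:\zeta\in D_i,\ -R(\zeta)<t<0\}$. Hence
\begin{equation}\label{eq:lost}
\Big|\bigcup_iL_i\Big|\leq m .
\end{equation}

Fix $\zeta\in D_i$ and write $\xi_t=\zeta+t\nu_i$. There are $t_0<0$ and $x_0\in M(\xi_{t_0})\cap\overline\Gamma_i$. If $t>0$ and $y\in\overline\Gamma_j$ with $j\neq i$, then $h_i(y)<0=h_i(x_0)$ by \eqref{eq:facets}, and so
\[
\big(\xi_t\cdot y-u(y)\big)-\big(\xi_t\cdot x_0-u(x_0)\big)\leq(t-t_0)\,(y-x_0)\cdot\nu_i<0 .
\]
Thus, for $t>0$, the maximum of $\xi_t\cdot x-u(x)$ over $\overline\Gamma$ is attained only on $\overline\Gamma_i$. This has two consequences. First, the open half-lines $\{\xi_t:t>0\}$ associated with different indices $i$ are disjoint. Second, by \eqref{eq:onG}, $M(\xi_t)\cap\overline\Gamma=\emptyset$ for all $t>0$.

Since $\nabla u$ is bounded, $M(\xi_t)\subset\partial U$ for large $t$. Hence there is a least $T=T(\zeta)\geq0$ such that $M(\xi_T)$ meets $S$. The function $T$ is lower semicontinuous, and $T\geq R$ by \eqref{eq:onS}. For $0<t<T$ we have $M(\xi_t)\subset U$. The sets
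\[
L_i^+=\{\zeta+t\nu_i:\ \zeta\in D_i,\ 0<t<T(\zeta)\}
\]
are therefore pairwise disjoint and contained in $\mathcal A$ up to null sets, and
\begin{equation}\label{eq:plus}
\Big|B_r\cap\bigcup_iL_i^+\Big|=m .
\end{equation}

\medskip\noindent\textbf{Step 3: the Jacobian along a half-line.}
By Fubini's theorem, for almost every $\zeta\in D_i$ we have $\xi_t\in\mathcal A$ for almost every $t\in(0,T)$. We claim that for such $\zeta$
\begin{equation}\label{eq:ray}
\int_0^{T}\mathcal J(\xi_t)\,dt\geq2\sigma R(\zeta).
\end{equation}
Choose $x_1\in M(\xi_T)\cap S$ and set $Z=h_i(x_1)=(x_1-x_0)\cdot\nu_i$. The convex function $\varphi(t)=u^*(\xi_t)$ has the subgradient $x_0\cdot\nu_i$ at $t_0<0$ and the subgradient $x_1\cdot\nu_i$ at $T$. Its pointwise second derivative thus satisfies
\[
0\leq\int_0^T\varphi''\,dt\leq Z .
\]
Moreover $\varphi''=D^2u^*\,\nu_i\cdot\nu_i$ wherever $\xi_t\in\mathcal A$. Integrating the inequality of Lemma~\ref{lem:matrix}, we obtain
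\begin{equation}\label{eq:ray2}
\int_0^{T}\mathcal J(\xi_t)\,dt\geq e^{k-1}\big(T-(k-1)Z\big).
\end{equation}
On the other hand, \eqref{eq:onS} gives $|\zeta|^2+T^2\geq r^2+\beta Z^2$. By the Cauchy--Schwarz inequality with the unit vector $\big(\sqrt{1/k},\sqrt{(k-1)/k}\big)$,
\[
T\geq\sqrt{R^2+k(k-1)Z^2}\geq\frac R{\sqrt k}+(k-1)Z .
\]
Inserting this in \eqref{eq:ray2} proves \eqref{eq:ray}.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $G=B_r\setminus\bigcup_i(L_i\cup L_i^+)$. By \eqref{eq:onS}, $M(\xi)\subset U$ for every $\xi\in G$. By \eqref{eq:lost} and \eqref{eq:plus}, $|G|\geq(|B_r|-2m)_+$. Using \eqref{eq:jac}, \eqref{eq:ray} and $\sigma\leq1$, we conclude that
\[
|U|\geq\sum_i\int_{L_i^+}\mathcal J\,d\xi+|G|\geq2\sigma m+(|B_r|-2m)_+\geq\sigma|B_r| .\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Write $\Sigma=\partial E\setminus C$. We may assume that $\Hn(\Sigma)<\infty$ and, by continuity in $r$, that $|E|<\sigma|B_r|$. Intersecting $C$ with a large closed ball changes neither $\Sigma$ nor the values of $d_C$ on $\overline E$, so we may also assume that $C$ is compact.

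Let $Q=\bigcap_i\{h_i\leq0\}$ be a convex polytope containing $C$ in its interior, with one function $h_i(x)=x\cdot\nu_i-c_i$, $|\nu_i|=1$, for each facet. Note that $h_i\leq d_C$. The open set $E'=E\setminus Q$ satisfies
\[
\partial E'\subset\Sigma\cup(E\cap\partial Q).
\]
Hence $|\partial E'|=0$, $E'$ has finite perimeter, and $|D1_{E'}|$ is bounded by the restriction of $\Hn$ to $\Sigma\cup(E\cap\partial Q)$; see \cite[Proposition 3.62]{AFP}.

Fix $\varepsilon>0$. For each $i$ choose a compact set $G_i$ contained in $E$ and in the relative interior of the $i$-th facet, in such a way that $Y=(E\cap\partial Q)\setminus\bigcup_iG_i$ satisfies $\Hn(Y)<\varepsilon$. Let $\delta>0$ be so small that:
\begin{itemize}
\item the $3\delta$-neighbourhood of each $G_i$ lies in $E\cap\bigcap_{j\neq i}\{h_j<-\delta\}$;
\item the $\delta$-neighbourhood of $E'$ has volume less than $\sigma|B_r|$.
\end{itemize}
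Let $\varrho_\delta$ be a radial mollifier which is positive exactly on $B_\delta$. Set $\phi=1_{E'}*\varrho_\delta$, $O_i=\{\dist(\cdot,G_i)<\delta\}$ and $O=\bigcup_iO_i$.

In the $3\delta$-neighbourhood of $G_i$ the set $E'$ coincides with $\{h_i>0\}$. Hence $\phi=\psi(h_i)$ near $\overline O_i$, where $\psi$ does not depend on $i$ and increases strictly from $0$ to $1$ on $[-\delta,\delta]$. For almost every $t\in(0,1)$ the set $U_t=\{\phi>t\}$ is smooth. It satisfies the assumptions of Proposition~\ref{prop:smooth}, with $\Gamma_i=\partial U_t\cap O_i$ and with the affine functions $h_i-\psi^{-1}(t)$. These functions are at most $d_C+\delta$. Therefore
\[
N|U_t|\leq\int_{\partial U_t\setminus O}\sqrt{r^2+\beta(d_C+\delta)^2}\,d\Hn .
\]
If $x\notin O$, the ball of radius $\delta$ centered at $x$ misses all the $G_i$, so that
\[
|\nabla\phi(x)|\leq\int_{\Sigma\cup Y}\varrho_\delta(x-y)\,d\Hn(y).
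\]
Integrating in $t$ and using the coarea formula, we find
\[
N|E'|\leq\int_{\R^N\setminus O}\sqrt{r^2+\beta(d_C+\delta)^2}\,|\nabla\phi|\,dx\leq\int_{\Sigma\cup Y}\sqrt{r^2+\beta(d_C+2\delta)^2}\,d\Hn .
\]
We let $\delta\to0$, then $\varepsilon\to0$, and finally $Q\to C$ in the Hausdorff distance. Since $|E\setminus Q|\to|E|$, this gives \eqref{eq:weighted}.
\end{proof}

Taking $k=1$, applying the theorem to each entry of a generalized minimizer, and using \eqref{eq:area} and the subadditivity of $J$, we recover the bound of \cite{CGR} for arbitrary obstacles:
\begin{equation}\label{eq:CGR}
I_C\geq J\qquad\text{if }\lambda\leq0 .
\end{equation}

\section{Strict subadditivity of the isoperimetric profile}\label{sec:profile}

This section is devoted to the proof of Theorem~\ref{thm:profile}, so we assume $\lambda\leq0$ throughout. On the free boundary of a generalized minimizer we use the measure
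\[
\m=\frac{2}{N\omega_N}\,\Hn ,
\]
for which the unit hemisphere has mass one. Integrals with respect to $\m$ are taken over $\Sigma$.

\subsection{Reduction to a stable configuration}

\begin{proposition}\label{prop:reduction}
Suppose that \eqref{eq:main} fails for some obstacle. Then there are a dilation of that obstacle, a number $\tau\geq1$ and a generalized minimizer of volume $\tau\omega_N/2$ such that
\begin{equation}\label{eq:mass}
p\coloneqq\m(\Sigma)\leq\tau e^{-\theta/N},\qquad\text{where}\quad\theta=\frac{\tau+1}{\tau}\log\frac{\tau+1}2\geq0,
\end{equation}
and, for all nonnegative $f\in C_c^\infty(\Sreg)$,
\begin{equation}\label{eq:stab}
\int\big(|\nabla^\Sigma f|^2-nf^2\big)\,d\m\geq n\Big(\int f\,d\m\Big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
By assumption, there is $V>0$ such that the continuous function
\[
\Phi(s)=I_C(V-s)+J(s),\qquad s\in[0,V/2],
\]
takes a value not greater than $\Phi(0)$ at some positive $s$. Hence $\Phi$ has a minimum point $w\in(0,V/2]$. After a dilation we may assume that $w=\omega_N/2$. Then
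\[
J(w)=\frac{N\omega_N}2,\qquad J'(w)=n,\qquad J''(w)=-\frac{2n}{N\omega_N}.
\]
Let $v=V-w$ and $\tau=v/w\geq1$, and fix a generalized minimizer of volume $v$. We have
\begin{equation}\label{eq:beats}
I_C(v)+J(w)\leq I_C(V)\leq I_\emptyset(V)=N\omega_N\Big(\frac{\tau+1}2\Big)^{n/N}.
\end{equation}
Set $y=1-\big(\frac{\tau+1}2\big)^{-1/N}\in[0,1)$. By \eqref{eq:area}, \eqref{eq:beats} and Bernoulli's inequality,
\[
p\leq(\tau+1)(1-y)-1=\tau\Big(1-\frac{\tau+1}\tau\,y\Big)\leq\tau(1-y)^{(\tau+1)/\tau}=\tau e^{-\theta/N}.
\]

Let now $f\not\equiv0$ be as in the statement, let $\widetilde I$ be given by Lemma~\ref{lem:barrier}, and set $\widetilde\Phi(s)=\widetilde I(V-s)+J(s)$. For $s\leq V/2$ close to $w$ we have
\[
\widetilde\Phi(s)\geq\Phi(s)\geq\Phi(w)=\widetilde\Phi(w).
\]
We claim that $\widetilde\Phi'(w)=0$. This is clear if $w<V/2$. If $w=V/2$, then $v=w$ and $I_\emptyset(V)=2J(w)$, so \eqref{eq:beats} and \eqref{eq:CGR} force $I_C(v)=J(v)$. Thus $\widetilde I$ touches $J$ from above at $v$, and $\widetilde I'(v)=J'(w)$, as claimed.

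In both cases $\widetilde\Phi$ has at least a one-sided minimum at the critical point $w$, so $\widetilde\Phi''(w)\geq0$. We conclude that $H=\widetilde I'(v)=n$ and $\widetilde I''(v)\geq2n/(N\omega_N)$. Lemma~\ref{lem:barrier} now gives \eqref{eq:stab}.
\end{proof}

\subsection{Two bounds for the distance from the obstacle}

We fix the generalized minimizer given by Proposition~\ref{prop:reduction} and estimate its normalized second moment
\[
\mu=\frac N\tau\int d^2\,d\m>0 .
\]
The lower bound is expressed through the increasing and concave function
\[
\ell(\tau)=(\tau+1)\log(\tau+1)-\tau\log\tau-\log2 .
\]

\begin{lemma}\label{lem:lower}
Let $k>1$ and $r=\big(\tau/(2\sigma_k)\big)^{1/N}$. If $\ell(\tau)+\tau\log\sigma_k\geq0$, then
\[
\tau\mu\geq\frac{2r}{\beta_k}\big(\ell(\tau)+\tau\log\sigma_k\big).
\]
\end{lemma}

\begin{proof}
The total volume equals $\sigma_k\omega_Nr^N$, so Theorem~\ref{thm:weighted} applies to every $E_j$ with this value of $r$. Summing over $j$ and using the Cauchy--Schwarz inequality, we get
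\[
\tau^2\leq\Big(\int\sqrt{r^2+\beta_kd^2}\,d\m\Big)^2\leq p\,\Big(r^2p+\frac{\beta_k\tau\mu}N\Big).
\]
Together with \eqref{eq:mass}, this gives
\[
\frac{\beta_k\mu}N\geq\frac\tau p-r^2\,\frac p\tau\geq e^{\theta/N}-r^2e^{-\theta/N}=2r\sinh\Big(\frac{\theta-N\log r}N\Big).
\]
A direct computation shows that $\tau(\theta-N\log r)=\ell(\tau)+\tau\log\sigma_k$. Since $\sinh t\geq t$ for $t\geq0$, the lemma follows.
\end{proof}

The upper bound depends on two parameters.

\begin{definition}
A pair $(b,c)$ with $b\geq0$ and $0<c\leq1/\sqrt2$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac14+b\Big(\frac1s+\frac s2\Big)+\frac{s^2}{16}\geq2bc+c^2\qquad\text{for all }s>0 .
\end{equation}
\end{definition}

The pair $(0,1/2)$ is admissible. Since $\frac1s+\frac s2\geq\sqrt2\geq2c$, a pair remains admissible when $b$ is increased. Moreover, by $s^2\geq2s-1$ and the arithmetic--geometric mean inequality, \eqref{eq:adm} holds as soon as
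\begin{equation}\label{eq:adm2}
2bc+c^2\leq\frac3{16}+\sqrt{2b^2+\frac b2}.
\end{equation}

\begin{lemma}\label{lem:upper}
For every admissible pair $(b,c)$,
\begin{equation}\label{eq:upper}
(b+c)^2\,\tau\mu\leq1+b^2\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(s)=bs+s^2/4$.

\medskip\noindent\textbf{Step 1: \eqref{eq:stab} holds for $f=F(\sqrt n\,d)$.}
For $\delta>0$ the function $f_\delta=F(\sqrt n\,(d-\delta)_+)$ is nonnegative and Lipschitz, and it has compact support in $\Sigma$. If there are singular points, we remove them by the usual cut-off argument, as in \cite{SZ}. By Theorem~\ref{thm:NV}(c), the singular points in the support of $f_\delta$ can be covered by finitely many small balls with radii $\rho_i$, such that $\sum_i\rho_i^{n-2}$ is as small as we wish. Let $\chi$ be the minimum of the standard cut-off functions which vanish on these balls and equal $1$ outside their doubles. By the area bound, $\int|\nabla^\Sigma\chi|^2\,d\m$ and $\m(\{\chi\neq1\})$ are bounded by a constant times $\sum_i\rho_i^{n-2}$.

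By mollification, \eqref{eq:stab} holds for $\chi f_\delta$. Passing to the limit, it holds for $f_\delta$. Letting $\delta\to0$, it holds for $f$ by dominated convergence.

\medskip\noindent\textbf{Step 2: an inequality depending on the dimension.}
Put $s=\sqrt n\,d$. We have $|\nabla^\Sigma f|^2=nF'(s)^2(1-\eta^2)$. Dividing \eqref{eq:stab} by $n$ and using $t^2\geq2t-1$ on its right-hand side, we obtain
\[
\int\big(2F(s)+F(s)^2-F'(s)^2+F'(s)^2\eta^2\big)\,d\m\leq1 .
\]
Now $F'\geq b$ and, by \eqref{eq:adm},
\[
2F+F^2-(F')^2=-b^2+s^2\Big(b^2+\frac14+b\Big(\frac1s+\frac s2\Big)+\frac{s^2}{16}\Big)\geq-b^2+(b+c)^2s^2 .
\]
Since $p\leq\tau$, it follows that
\[
(b+c)^2\,\frac nN\,\tau\mu+b^2\int\eta^2\,d\m\leq1+b^2\tau .
\]
Apply the divergence theorem to $X_{C_j}$ in $E_j$. This field vanishes on $C_j$ and equals $d\,\nabla d$ outside. By \eqref{eq:X} we get $\int d\,\eta\,d\m\geq\tau/N$, and the Cauchy--Schwarz inequality gives $\int\eta^2\,d\m\geq\tau/(N\mu)$. Hence, for every admissible pair,
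\begin{equation}\label{eq:convex}
\frac nN\,(b+c)^2\mu+\frac1N\,\frac{b^2}\mu\leq\frac1\tau+b^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: removing the dimension.}
First, $\mu<1$. Otherwise $\frac nN\mu+\frac1{N\mu}\geq1$, and \eqref{eq:convex} would give $\frac nN\,2bc\leq\frac1\tau$, which is false for the admissible pairs $(b,1/2)$ with $b$ large.

Fix an admissible pair $(b,c)$. If $\mu\leq b/(b+c)$, then $b^2/\mu\geq(b+c)^2\mu$, and \eqref{eq:upper} follows from \eqref{eq:convex}. If instead $\mu>b/(b+c)$, let $b'=c\mu/(1-\mu)>b$. The pair $(b',c)$ is admissible and $\mu=b'/(b'+c)$, so \eqref{eq:upper} holds for $(b',c)$. Since $b'$ is the maximum point of the concave function $t\mapsto(t+c)^2\mu-t^2$, we conclude that
\[
(b+c)^2\mu-b^2\leq(b'+c)^2\mu-(b')^2\leq\frac1\tau .\qedhere
\]
\end{proof}

\subsection{Comparison of the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
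Suppose that \eqref{eq:main} fails, and let $\tau\geq1$ be given by Proposition~\ref{prop:reduction}. Let $k>1$, let $(b,c)$ be admissible, and let $0<\rho\leq\big(\tau/(2\sigma_k)\big)^{1/N}$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} imply that
\begin{equation}\label{eq:D}
D(\tau)\coloneqq\frac{2\rho\,(b+c)^2}{\beta_k}\big(\ell(\tau)+\tau\log\sigma_k\big)-b^2\tau-1\leq0 .
\end{equation}
(If $\ell(\tau)+\tau\log\sigma_k<0$, this is trivial.) We show that for every $\tau\geq1$ the parameters can be chosen so that \eqref{eq:D} is false. For fixed parameters $D$ is concave in $\tau$, so it is positive on an interval as soon as it is positive at both endpoints. We use the following choices.
\[
\begin{array}{c|cccc|cc}
\text{range of }\tau&k&\rho&b&c&D\text{ at left end}&D\text{ at right end}\\ \hline
{[1,\,1.5]}&1.3&0.9&1&0.66&>0.14&>0.07\\
{[1.5,\,2]}&1.6&1&0.65&0.65&>0.11&>0.12\\
{[2,\,4]}&2&1&0.65&0.65&>0.07&>0.09\\
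{[4,\,12]}&2.06&1&0.3&0.62&>0.04&>0.11\\
{[12,\,80]}&2.06&1&0.1&0.57&>0.04&>0.12\\
{[80,\,\infty)}&2.06&1&0&0.5&>0.07&
\end{array}
\]
In the last row $D$ is increasing, so the left endpoint is enough. The last two columns are obtained from the values below, rounded to four decimals; the rounding changes $D$ by less than $0.002$.
\[
\begin{array}{c|cccccc}
\tau&1&1.5&2&4&12&80\\ \hline
\ell(\tau)&0.6931&0.9894&1.2164&1.8089&2.8323&4.6951
\end{array}
\]
\[
\begin{array}{c|cccc}
k&1.3&1.6&2&2.06\\ \hline
\beta_k&0.39&0.96&2&2.1836\\
\log\sigma_k&-0.5243&-0.3281&-0.0397&0
\end{array}
\]

It remains to check that the parameters are allowed. The pair $(0,0.5)$ is admissible. For the other four pairs, in the order in which they appear, \eqref{eq:adm2} reads
\[
1.7556\leq1.7686\ldots,\qquad1.2675\leq1.2691\ldots,\qquad0.7564\leq0.7619\ldots,\qquad0.4389\leq0.4520\ldots
\]
As for $\rho$, in the first row we have $2\sigma_k<1.19$ and $N\geq2$, so $\big(\tau/(2\sigma_k)\big)^{1/N}\geq1.19^{-1/2}>0.9$. In the second row $2\sigma_k<1.45<\tau$, and in the remaining rows $2\sigma_k\leq2\leq\tau$.

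This contradiction proves \eqref{eq:main}. Strict subadditivity follows from \eqref{eq:main} and \eqref{eq:CGR}.
\end{proof}

\section{Connectedness of generalized minimizers}\label{sec:connected}

We first record two consequences of strict subadditivity. The second is the usual concentration--compactness argument \cite{Lions}.

\begin{proposition}\label{prop:consequences}
Let $C$ be an obstacle and $\lambda\in(-1,1)$, and assume that $I_C$ is strictly subadditive. Then every generalized minimizer is connected, and every infimizing sequence for $I_C(v)$ has a subsequence converging in $L^1(\R^N)$ after suitable translations.
\end{proposition}

\begin{proof}
Suppose that a generalized minimizer of volume $v$ is not connected. Then we can write $E_j=E_j'\cup E_j''$ for each $j$, with $E_j'$ and $E_j''$ open and disjoint, in such a way that both families have positive volume. Call these volumes $v'$ and $v''$.

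The boundaries of $E_j'$ and $E_j''$ are bounded subsets of $\Sigma_j\cup\partial C_j$, so these sets have finite perimeter. Near a regular point of $\Sigma_j$, the set $E_j$ is one side of a smooth hypersurface, so such a point lies on the boundary of exactly one of $E_j'$ and $E_j''$. The singular points are $\Hn$-negligible and the wetted area is additive. Hence $\F_{C_j}(E_j)=\F_{C_j}(E_j')+\F_{C_j}(E_j'')$. By Theorem~\ref{thm:NV}(a) we get $I_C(v)\geq I_C(v')+I_C(v'')$, a contradiction.

Let now $(F_i)$ be an infimizing sequence for $I_C(v)$. Its perimeters are bounded, by \eqref{eq:wet}. By the relative isoperimetric inequality in unit cubes (see \cite[Lemma 4.5]{NV}), there are points $z_i$ such that, along a subsequence, $F_i-z_i\to F$ in $L^1_{loc}$ with $w\coloneqq|F|>0$. Given $\varepsilon>0$, choose $R$ with $|F\setminus B_R|<\varepsilon$. For large $i$, the coarea formula provides $R_i\in(R,R+1)$ such that cutting $F_i$ along the sphere $z_i+\partial B_{R_i}$ increases the total energy by at most $2\varepsilon$. Thus
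\[
I_C(w_i)+I_C(v-w_i)\leq\F_C(F_i)+2\varepsilon,
\]
where $w_i=|F_i\cap(z_i+B_{R_i})|$ satisfies $|w_i-w|\leq\varepsilon$ for large $i$. By continuity, $I_C(w)+I_C(v-w)\leq I_C(v)$. This forces $w=v$, and so the convergence holds in $L^1(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Combine Theorem~\ref{thm:profile} with Proposition~\ref{prop:consequences}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
In this proof we write $I_C^\lambda$ for the profile. By Theorem~\ref{thm:profile} and Proposition~\ref{prop:consequences}, it is enough to show that $I_C^\lambda$ is strictly subadditive for all obstacles when $\lambda>0$ is small. For $0<\lambda\leq1/2$, \eqref{eq:wet} gives
\begin{equation}\label{eq:sandwich}
(1-\lambda)I_C^0\leq I_C^\lambda\leq I_C^0 .
\end{equation}

\medskip\noindent\textbf{Step 1: a uniform Lipschitz bound.}
Consider a generalized minimizer of volume $v$. For smooth fields $X$ vanishing near $C_j$, the first variation formula \cite[Theorem 17.20]{Ma12} reads
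\[
H\int_{E_j}\dv X\,dx=\int_{\Sigma_j}\dv_{\Sigma_j}X\,d\Hn .
\]
Take for $X$ the mollification at scale $\delta/2$ of $X_{K}$, where $K=\{d_{C_j}\leq\delta\}$. By \eqref{eq:X}, the right-hand side is at most $n\Hn(\Sigma_j)$, while $\dv X\geq0$ everywhere and $\dv X\geq1$ in $\{d_{C_j}>2\delta\}$. Letting $\delta\to0$, summing over $j$ and using \eqref{eq:wet}, we obtain
\[
Hv\leq n\Hn(\Sigma)\leq2nI_C^\lambda(v)\leq2nI_\emptyset(v).
\]
By Theorem~\ref{thm:NV}(d), $I_C^\lambda$ is Lipschitz on $[1/2,1]$ with a constant $L$ depending only on $N$.

\medskip\noindent\textbf{Step 2: compactness.}
Suppose that the statement is false. After scaling, there are $\lambda_i\downarrow0$, obstacles $A_i$ and volumes $w_i\in(0,1/2]$ such that
\[
I_{A_i}^{\lambda_i}(1)\geq I_{A_i}^{\lambda_i}(1-w_i)+I_{A_i}^{\lambda_i}(w_i).
\]
By Step 1, \eqref{eq:sandwich} and \eqref{eq:CGR}, we have $J(w_i)/2\leq Lw_i$. Hence, along a subsequence, $w_i\to w\in(0,1/2]$. Moreover
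\begin{equation}\label{eq:almost}
I^0_{A_i}(1)\geq(1-\lambda_i)\big(I^0_{A_i}(1-w_i)+J(w_i)\big).
\end{equation}

By Theorem~\ref{thm:connected}, the value $I^0_{A_i}(1-w_i)$ is attained by a single connected set $F_i$ outside an obstacle $K_i$, which is either $A_i$ or one of its asymptotic cylinders. Theorem~\ref{thm:NV}(a) gives $I^0_{K_i}\geq I^0_{A_i}$. By Theorem~\ref{thm:NV}(b), after translating $F_i$ and $K_i$ together we may assume that all the $F_i$ lie in a fixed ball. Along a further subsequence, $F_i\to F$ in $L^1$ and $K_i\to K$ in the Kuratowski sense, where $K$ is closed, convex and possibly empty.

Every compact subset of the interior of $K$ is eventually contained in $K_i$, and every compact subset of $\R^N\setminus K$ is eventually disjoint from $K_i$. Thus $|F\cap K|=0$, and in particular $K\neq\R^N$. By the lower semicontinuity of the perimeter,
\[
I_K^0(1-w)\leq P(F;\R^N\setminus K)\leq\liminf_iI^0_{A_i}(1-w_i).
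\]
On the other hand, $I_K^0(1)\geq\limsup_iI^0_{K_i}(1)\geq\limsup_iI^0_{A_i}(1)$. This follows from Theorem~\ref{thm:NV}(e) if $K\neq\emptyset$, and from $I^0_{K_i}\leq I_\emptyset$ otherwise. Passing to the limit in \eqref{eq:almost}, we get
\[
I_K^0(1)\geq I_K^0(1-w)+J(w).
\]
If $K\neq\emptyset$, this contradicts Theorem~\ref{thm:profile}. If $K=\emptyset$, it is also impossible, because by concavity
\[
I_\emptyset(1)-I_\emptyset(1-w)\leq I_\emptyset(2w)-I_\emptyset(w)=\big(2-2^{1/N}\big)J(w)<J(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Let $\Omega=\R^N\setminus C$ and $\Sigma=\partial E\setminus C$. Since $C$ and $E$ are bounded, $\Omega\setminus\overline E$ has exactly one unbounded component. Suppose that it also has a bounded component $G$. Then $\partial G\cap\Omega\subset\Sigma$, and at each regular point of $\Sigma$ lying on $\partial G$ the sets $E$ and $G$ occupy the two sides of $\Sigma$. Using \eqref{eq:wet}, we find
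\[
\F_C(E\cup G)=\F_C(E)-P(G;\Omega)-\lambda W_C(G)\leq\F_C(E)-(1+\lambda)P(G;\Omega)<\F_C(E).
\]
This contradicts the monotonicity of $I_C$. Hence $\Omega\setminus\overline E$ is connected.

By Theorem~\ref{thm:connected}, $E$ is connected as well. The closures in $\Omega$ of $E$ and of $\Omega\setminus\overline E$ are therefore closed connected sets covering $\Omega$. Their intersection is $\Sigma$, because regular points are dense in $\Sigma$. Since $C$ is compact and convex and $N\geq3$, the open set $\Omega$ is simply connected. It is thus unicoherent: whenever it is the union of two closed connected subsets, their intersection is connected. Hence $\Sigma$ is connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, New York, 2000.

\bibitem{AJM}
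{\sc G.~Anastasi, V.~Julin, and M.~Morini}, {\em The isoperimetric inequality for anisotropic capillarity outside convex sets}, arXiv:2612.14760 (2026).

\bibitem{BP}
{\sc C.~Bavard and P.~Pansu}, {\em Sur le volume minimal de $\mathbb R^2$}, Ann. Sci. \'Ecole Norm. Sup. (4), 19 (1986), pp.~479--490.

\bibitem{Cabre}
{\sc X.~Cabr\'e}, {\em Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst., 20 (2008), pp.~425--457.

\bibitem{CGR}
{\sc J.~Choe, M.~Ghomi, and M.~Ritor\'e}, {\em The relative isoperimetric inequality outside convex domains in $\mathbb R^n$}, Calc. Var. Partial Differential Equations, 29 (2007), pp.~421--429.

\bibitem{FJMP}
{\sc N.~Fusco, V.~Julin, M.~Morini, and A.~Pratelli}, {\em The isoperimetric inequality for the capillary energy outside convex sets}, Geom. Funct. Anal., 36 (2026), pp.~1457--1486.

\bibitem{FMMN}
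{\sc N.~Fusco, F.~Maggi, M.~Morini, and M.~Novack}, {\em Rigidity and large volume residues in exterior isoperimetry for convex sets}, Adv. Math., 453 (2024), Paper No.~109833.

\bibitem{FM}
{\sc N.~Fusco and M.~Morini}, {\em Total positive curvature and the equality case in the relative isoperimetric inequality outside convex domains}, Calc. Var. Partial Differential Equations, 62 (2023), Paper No.~102.

\bibitem{Lions}
{\sc P.-L. Lions}, {\em The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 1 (1984), pp.~109--145.

\bibitem{LWW}
{\sc L.~Liu, G.~Wang, and L.~Weng}, {\em The relative isoperimetric inequality for minimal submanifolds with free boundary in the Euclidean space}, J. Funct. Anal., 285 (2023), Paper No.~109945.

\bibitem{MNPR}
{\sc E.~M\"ader-Baumdicker, R.~Neumayer, J.~Park, and M.~Rupflin}, {\em Quantitative estimates for the relative isoperimetric problem and its gradient flow outside convex bodies in the plane}, arXiv:2508.21198 (2025).

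\bibitem{Ma12}
{\sc F.~Maggi}, {\em Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.

\bibitem{NV}
{\sc G.~Nani and S.~Vincini}, {\em Generalized minimizers for the capillarity energy outside convex obstacles}, arXiv:2610.18673 (2026).

\bibitem{SZ}
{\sc P.~Sternberg and K.~Zumbrun}, {\em On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint}, Comm. Anal. Geom., 7 (1999), pp.~199--220.

\end{thebibliography}
\end{document}
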